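\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,theorem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rem}[theo]{Remark}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\wt}{\widetilde}
\newenvironment{pf}[1][Proof]{\par\medskip{\bf #1:}\par}{\ $\square$\par\medskip}

\begin{document}

\title{Invariance of Welschinger numbers\\ by induction on the number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: real symplectic manifold, rational curve, Welschinger invariant, covering space.}
\footnotetext{AMS Classification: 14N10, 14P25, 53D45.}}

{\bf Abstract:}

We give a short proof that Welschinger's signed count of real rational curves in a real symplectic $4$-manifold is invariant. Near a reducible or non-reduced curve, we express the count through counts of curves with fewer nodes in a finite covering, and we conclude by induction. The proof needs no gluing theorem and no orientation of Cauchy--Riemann operators, and it includes the degenerations with multiple components.

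\section*{Introduction}

Let $X$ be a closed connected $4$-manifold carrying a symplectic form $\omega$ and an involution $c_X$ which reverses its sign. Write $\R X$ for the fixed locus of $c_X$, and $\R{\cal J}_\omega$ for the space of $\omega$-tame almost complex structures, of class at least $C^2$, which make $c_X$ antiholomorphic. Fix $d\in H_2(X;\Z)$ with $c_1(X)d>0$ and an invariant set $x$ of $c_1(X)d-1$ points. Let $r=(r_i)$ record how many of them lie in each component of $\R X$.

For generic $J\in\R{\cal J}_\omega$, the rational $J$-holomorphic curves of class $d$ containing $x$ form a finite set of irreducible nodal curves, with no node on $x$. The {\it mass} $m(C)$ of a real one counts its real nodes whose two branches are exchanged by $c_X$. Summing over the real curves, put
$$\chi^d_r(x,J)=\sum_C(-1)^{m(C)}.$$
Our purpose is to give a new proof of the following theorem of Welschinger \cite{W1}.

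\begin{theo}\label{main}
For given $d$ and $r$, the integer $\chi^d_r(x,J)$ is the same for every $x$ and every generic $J$.
\end{theo}

\begin{cor}
Call this integer $\chi^d_r$. For generic $J$, at least $|\chi^d_r|$ real rational curves of class $d$ contain $x$. $\square$
\end{cor}

We do not assume $X$ rational, and $\R X$ may be empty. When $\R X$ is disconnected, the preprint version of \cite{W1} only mentions the total number of real points. Its proof, however, moves $x$ by equivariant diffeomorphisms, and its author later stated the theorem with $r=(r_i)$ as above \cite[Th\'eor\`eme 1.1]{W2}. That only $\sum r_i$ matters for rational $X$ is a separate and later result. It takes Theorem \ref{main} as an input and is not reproved here, see Remark \ref{distribution}.

The proof in \cite{W1} follows the curves along a generic path of structures. It crosses cuspidal curves by means of a second variation formula, and reducible curves by means of a gluing theorem, both due to Shevchishin \cite{Shev}. Limits with multiple components occur as well. Itenberg, Kharlamov and Shustin \cite{IKS} pointed this out, and treated them on del Pezzo surfaces using deformation theory and a real Abramovich--Bertram--Vakil formula. Another approach, due to Cho \cite{Cho} and Solomon \cite{Sol} and recast by Chen \cite{Chen}, orients the moduli spaces by Spin or Pin structures and computes the signs of their boundary strata. These signs are compared with Welschinger's in \cite{CZ}.

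Here we never determine which curves are born from a reducible or multiple one. We state the theorem locally, in a manifold which need not be compact, and argue by induction on the number $\delta$ of nodes. If $\delta=0$, there is at most one curve, so the real count equals the complex count, which is invariant. If $\delta>0$, the curves close to a degenerate one lift to a finite covering of its neighborhood, where they have fewer nodes. Only the cusp has to be examined, and one linear equation suffices for it.

Several ingredients come from earlier work. Lifting rational curves to a covering of a neighborhood of a nodal curve is the device by which Bryan and Leung \cite{BL}, and Bryan, Katz and Leung \cite{BKL}, computed contributions of multiple covers. The uniqueness of embedded spheres goes back to Gromov \cite{Gro}, and Welschinger uses a similar intersection count to show that a curve is unique, hence real \cite[\S3.2 of the preprint]{W1}. The behavior at a cusp (Lemma \ref{cusp}) is also his; we only shorten its proof. No result of \cite{W1} is used.

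The first paragraph gathers the standard analysis that we need. The second one states the local theorem, proves it and deduces Theorem \ref{main}.

\tableofcontents

\section{Moduli spaces of rational curves}

\subsection{Preliminaries}

Let $(M,\omega,c)$ be a connected real symplectic $4$-manifold without boundary, possibly non-compact, and write $c_1=c_1(M)$. Almost complex structures are tamed by $\omega$, and are called {\it real} when $c$ is antiholomorphic. Structures and paths of structures are smooth unless otherwise stated. Their convergence is $C^2$ convergence on compact sets.

An {\it irreducible curve} is the image of a simple $J$-holomorphic map from $S=\C P^1$. A {\it curve} is a union $Y=C_1\cup\dots\cup C_\ell$ of distinct irreducible curves. It is parametrized by a map $u:\Sigma\to M$, where $\Sigma$ is a disjoint union of $\ell$ spheres. It is {\it nodal} if $u$ is an immersion whose only multiple points are transverse double points. For real $J$, it is {\it real} if $c(Y)=Y$; then $c\circ u=u\circ c_\Sigma$ for a unique antiholomorphic involution $c_\Sigma$. A {\it cycle} is a sum $\sum\mu_iC_i$, with integers $\mu_i\geq1$, whose support $\bigcup C_i$ is connected. Thus cycles are the images of the non-constant stable maps of genus zero. A cycle is {\it degenerate} unless $\ell=\mu_1=1$. For a homology class $d$, put
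$$\delta(d)=\tfrac12(d^2-c_1d)+1.$$

Besides the Sard--Smale theorem, we use the following classical facts.

\begin{itemize}
\item[(A)] {\it Positivity and adjunction} \cite[Appendix E]{MS}. The parametrization of a curve has finitely many critical and multiple points. Distinct branches intersect positively. An irreducible nodal curve of class $d$ has $\delta(d)$ nodes.

\item[(B)] {\it Gromov compactness} \cite[Chapter 5]{MS}, \cite{IS2}. Let $J_n\to J$ be of class $C^2$, and let $Z_n$ be $J_n$-cycles of bounded area in a fixed compact set. After extraction, the $Z_n$ are homologous to a $J$-cycle $Z$, and their supports converge to that of $Z$ in the Hausdorff metric. If $Z$ is not degenerate, neither is $Z_n$ for large $n$, and suitable parametrizations converge in $C^1$.

\item[(C)] {\it The Gromov operator} \cite[Lemma 1.3.1]{IS1}. At a $J$-holomorphic map $u$, the linearization of $du+J\circ du\circ j$ is $D_u=\db+R$. Here $\db$ is a holomorphic structure on $u^*TM$ for which $du$ is holomorphic, and $Rv=N_J(v,du)$, where $N_J$ is the suitably normalized Nijenhuis tensor.

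\item[(D)] {\it Line bundles} \cite{HLS}. On a complex line bundle of degree $n$ over $S$, let $P=\db+A$, where $A$ is $\R$-linear of order zero with continuous coefficients. For $p>2$, the operator $P:L^{1,p}\to L^p$ is Fredholm of real index $2n+2$. The zeros of a non-zero element of its kernel are isolated and have positive indices.
\end{itemize}

\subsection{The normal operator}

The following form of the normal operator remains continuous when a curve acquires a cusp.

\begin{lemma}\label{normal}
Let $u:S\to M$ be $J$-holomorphic, with $k=c_1[u]-1\geq0$. The line bundle $K_S\otimes\Lambda^2_\C u^*TM$ carries an operator $P_u=\db+A$, depending continuously on $(u,J)$, such that
$$P_u(du\wedge v)=du\wedge D_uv$$
for every section $v$ of $u^*TM$. Restricted to the $L^{1,p}$ sections which vanish at $k$ given distinct points, $P_u$ is an isomorphism onto $L^p$.
\end{lemma}

\begin{pf}
Since $du$ is holomorphic, $\db(du\wedge v)=du\wedge\db v$. The tensor $N_J$ is skew and antilinear in each variable, so that $N_J(b,a)=\nu(a\wedge b)$ for an antilinear map $\nu:\Lambda^2_\C TM\to TM$. Take $Aw=du\wedge\nu(w)$. The line bundle has degree $k-1$. By (D), the restricted operator has index zero and is injective.
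\end{pf}

If $u$ is an immersion, $v\mapsto du\wedge v$ identifies its normal bundle with this line bundle, and $P_u$ with the operator induced by $D_u$. We recover {\it automatic transversality} \cite{HLS}: an immersed irreducible curve, with $k$ marked points of prescribed images, is a regular isolated point of its moduli space. It therefore has a unique continuation to every nearby $J$.

\subsection{Regular paths}

Fix an invariant finite set $x$ and an invariant relatively compact open subset of $M$. Only curves inside this open set are considered. A {\it marking} of a curve $Y$ is a subset $z$ of $u^{-1}(x)$. In a moduli space of marked curves, the images of the marked points are kept fixed. The {\it index} of a marked curve is
$$e=\sum_{i=1}^\ell(c_1C_i-1)-\#z.$$
An {\it accident} is a critical point of $u$, or a point outside $x$ where two branches are tangent or at least three branches meet.

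\begin{lemma}\label{transv}
A path $(J_t)_{t\in[0,1]}$ has arbitrarily small perturbations, with the same ends, for which the following holds over $]0,1[$.

1) The pairs $(t,C)$, where $C$ is an irreducible marked $J_t$-curve of index $e$, form a manifold of dimension $2e+1$. Those with an accident are covered by manifolds of dimension at most $2e-1$.

A path of real structures has arbitrarily small real perturbations, with the same ends, for which the following hold over $]0,1[$.

2) Statement 1) is true for the non-real curves.

3) The pairs $(t,Y)$, where $Y$ is a real curve with an invariant marking, of index $e$, form a manifold of dimension $e+1$. Those with an accident are covered by manifolds of dimension at most $e$. Those with two critical points, or with a marked critical point, are covered by manifolds of dimension at most $e-1$.

These manifolds are countable in number, second countable, and cut out transversally by their equations.
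\end{lemma}

We call such paths {\it regular} in the first case and {\it $\R$-regular} in the second.

\begin{pf}
This is the usual Sard--Smale argument (compare \cite[Chapter 3]{MS} and \cite{Zhu}), carried out in Floer's Banach space of smooth perturbations. We check the surjectivity on which it rests, and then count dimensions.

Let $B\subset\Sigma$ be any finite set containing the critical and multiple points of $u$, and let $\eta$ be a smooth $(0,1)$-form with values in $u^*TM$. Near each point of $B$, we can solve $D_uv=\eta$ with prescribed values of $v$ and $\partial v$ at that point, because on a small rescaled disc $D_u$ is close to the standard $\db$. Extend these local solutions to a section $v$ over $\Sigma$. The form $\eta-D_uv$ is supported where $u$ is an embedding. Hence there is a variation $\dot J$ such that
$$D_uv+\dot J\circ du\circ j=\eta.$$
So the universal moduli space is cut out transversally, and the evaluation of $1$-jets at distinct points is a submersion on it. In case 2), add the finite set $u^{-1}(c(C))$ to $B$, choose $\dot J$ vanishing near $c(C)$, and add its conjugate to it. In case 3), $\eta$ and the prescribed jets are invariant, and we average $(v,\dot J)$ with its conjugate.

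For fixed $t$, the expected complex dimension is $e$. A critical point imposes two equations and adds one point of $\Sigma$, or none if it is already marked. A tangency imposes three equations and adds two points. A point with $b\geq3$ branches imposes $2b-2$ equations and adds $b$ points. This gives 1) and 2).

In case 3), impose each accident together with its conjugate, on an invariant set of points. Passing to invariant parts then halves every real dimension. It also halves the index of $D_u$, since $R$ is compact and equivariant, while $\db$ commutes with $i$, which exchanges the two eigenspaces of the involution.
\end{pf}

\section{The local invariant $\chi_W$}

\subsection{Statement of the result}

Fix $d\in H_2(M;\Z)$ with $k=c_1d-1\geq0$, and an invariant set $x$ of $k$ points. A {\it solution} for $J$ is a $J$-cycle of class $d$ whose support contains $x$.

Equip the set of non-empty compact subsets of $M$ with the Hausdorff metric of a $c$-invariant Riemannian metric. A {\it window} is a $c$-invariant subset $W$ of this metric space whose members all lie in one compact subset of $M$. Its frontier is denoted by $\partial W$. We say that a solution lies in $W$, or in $\partial W$, when its support does.

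A structure $J$ is {\it admissible} if no solution lies in $\partial W$. It is {\it generic} if, moreover, every solution in $W$ is non-degenerate and nodal, with no node on $x$. In this case, let $n_W(J)$ be the number of solutions in $W$. If $J$ is also real, put
$$\chi_W(J)=\sum_C(-1)^{m(C)},$$
where $C$ runs over the real solutions in $W$.

\begin{theo}\label{local}
If $(J_t)_{t\in[0,1]}$ is a path of real admissible structures with generic ends, then $\chi_W(J_0)=\chi_W(J_1)$.
\end{theo}

\subsection{Genericity arguments}

\begin{lemma}\label{open}
Among structures of class $C^2$, admissibility and genericity are open conditions. The numbers $n_W$ and $\chi_W$ are finite and locally constant where they are defined.
\end{lemma}

\begin{pf}
Admissibility is open by (B), since $\partial W$ is closed. Let $J$ be generic. By automatic transversality, each solution in $W$ is isolated and has a unique continuation. By (B), these solutions are finite in number, and for $J'$ close to $J$ their continuations are the only solutions in $W$. Being $C^1$-close to the original curves, they are nodal with no node on $x$. If $J$ and $J'$ are real, uniqueness shows that continuation commutes with $c$. So it matches real curves with real curves, and it preserves the types of their nodes.
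\end{pf}

From now on, Lemma \ref{transv} is applied with an open set containing all the members of $\overline W$, and only solutions in $W$ are considered.

\begin{prop}\label{walls}
1) Along a regular path of admissible structures, $J_t$ is generic for every $t\in{]0,1[}$.

2) Along an $\R$-regular path of admissible structures, $J_t$ is generic except for countably many $t$. For each $t\in{]0,1[}$, there are at most countably many solutions.

3) In case 2), for $t\in{]0,1[}$, a degenerate solution with real support has nodal support, and is of one of the forms
$$C_1+C_2,\qquad 2C\ \text{ with }c_1C=1,\qquad C+\mu E\ \text{ with }c_1E=0.$$
\end{prop}

\begin{pf}
Mark all the points of $u^{-1}(x)$, so that the index is additive over components. For a solution $\sum\mu_iC_i$ with support $Y$, we have $k=\sum\mu_ic_1C_i-1$, hence
\begin{equation}\label{index}
e(Y)=\sum_{i=1}^\ell e(C_i)\leq1-\ell-\sum_{i=1}^\ell(\mu_i-1)\,c_1C_i.
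\end{equation}
Equality holds exactly when each point of $x$ has a single preimage.

1) By Lemma \ref{transv}, $e(C_i)\geq0$, and so $c_1C_i\geq1$. Then (\ref{index}) forces $\ell=\mu_1=1$ and $e(Y)=0$, and it is an equality. A curve of index zero has no accident.

2) Now real curves have index at least $-1$, and non-real irreducible curves have index at least $0$. In particular $c_1C_i\geq0$. At most one $C_i$ has index $-1$, since two of them would form a real curve of index $-2$. By (\ref{index}), all the other $C_i$ have index zero. Call an irreducible curve {\it special} if it has index $-1$, or index zero and an accident. By Lemma \ref{transv}, there are only countably many special curves over the whole of $]0,1[$. At a time when there is none, the argument of 1) applies. For fixed $t$, the non-special irreducible curves of index zero are isolated by automatic transversality. So they are countable in number too.

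3) For a degenerate solution, the right hand side of (\ref{index}) is negative, because $c_1d>0$. If $Y$ is real, both sides therefore equal $-1$. Thus $Y$ has no accident and a single branch at each point of $x$, so it is nodal. Moreover, either $\ell=1$ and $(\mu_1-1)c_1C_1=1$, or $\ell=2$ and both $(\mu_i-1)c_1C_i$ vanish. In the last case the $c_1C_i$ are not both zero, which gives the list.
\end{pf}

\subsection{Cuspidal curves}

In this subparagraph and the next, $(J_t)$ is an $\R$-regular path of admissible structures. Let $\cal M$ be the space of pairs $(t,C)$, where $0<t<1$ and $C$ is a real non-degenerate solution, with an invariant marking $z$ made of one point over each point of $x$. By Lemma \ref{transv}, it is a manifold of dimension one.

For an immersed loop in a surface, let $h\in\Z/2\Z$ be the number of double points of a generic perturbation. In a generic homotopy of loops $\gamma_s(\xi)$, the double points form a one-dimensional manifold. Apart from those of the first and last loops, it has one end at each zero of $(s,\xi)\mapsto\partial_\xi\gamma_s(\xi)$, where a kink is born or dies. Hence, as is classical since Whitney, $h$ is constant under regular homotopies and changes across a transverse zero of $\partial_\xi\gamma$.

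For an immersed curve $C$ of $\cal M$, let $h(C)$ be this invariant for the loop $u:\R S\to\R M$, where $\R S$ and $\R M$ are the fixed loci. Put $h(C)=0$ if $\R S$ is empty. Since non-real nodes come in pairs, a nodal curve satisfies
\begin{equation}\label{parity}
m(C)\equiv\delta(d)+h(C)\pmod2.
\end{equation}

\begin{lemma}\label{cusp}
At an immersed curve of $\cal M$, the function $t$ is a local coordinate. A non-immersed curve is a non-degenerate critical point of $t$, and $h$ changes across it.
\end{lemma}

\begin{pf}
The first assertion is automatic transversality. Let $u$ parametrize a non-immersed curve of $\cal M$. By Lemma \ref{transv}, it has a single critical point, which is thus real, and this point is not marked. Choose a coordinate $\xi$ on $S$ in which $c_S$ is the conjugation and the critical point is $0$. Primes denote derivatives along the real axis, in a chart of $\R M$.

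Put $\zeta=\xi^{-1}\partial_\xi$ and $v=du(\zeta)$. Since $du$ vanishes at $0$, the section $v$ is holomorphic, and $v(0)=u''(0)$. It is invariant, and $Rv=0$ because $du\wedge v=0$. So $D_uv=0$. Together with the variations $-\zeta(z_i)$ of the marked points and the zero variation of $t$, it defines a tangent vector to $\cal M$. This vector is not zero: $\zeta$ has a pole, so $v$ does not come from a reparametrization. We can therefore parametrize $\cal M$ locally by $s\mapsto(t(s),u_s,z(s))$ in such a way that, writing $v_s=\partial_su_s$,
$$u_0=u,\qquad v_0=v,\qquad \dot t(0)=0.$$
By Lemma \ref{transv}, the zero of $(s,\xi)\mapsto u_s'(\xi)$ at the origin is transverse. So $h$ changes at $s=0$, and $v'(0)$ and $u''(0)$ form a basis of the tangent plane of $\R M$. This plane is totally real, hence $v'(0)\wedge u''(0)\neq0$ in $\Lambda^2_\C TM$.

Consider now $w_s=du_s\wedge v_s$. It vanishes at the marked points, since their images are fixed. Differentiating the Cauchy--Riemann equation with respect to $s$ and using Lemma \ref{normal}, we get
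$$P_{u_s}w_s=-\dot t(s)\;du_s\wedge(\partial_tJ_t\circ du_s\circ j).$$
The operator $P_{u_s}$ is invertible on the sections vanishing at $z(s)$, also for $s=0$. Therefore $w_s=\dot t(s)\,g_s$, where $g_s$ is continuous in $s$ with values in $L^{1,p}\subset C^0$. Evaluation at $\xi=0$ gives
$$\dot t(s)\,g_s(0)=u_s'(0)\wedge v_s(0)=s\;v'(0)\wedge u''(0)+O(s^2).$$
Dividing by $s$ and letting $s$ tend to zero, we obtain $\ddot t(0)\neq0$.
\end{pf}

\begin{prop}\label{nondeg}
Let $0<a<b<1$, with $J_a$ and $J_b$ generic. Assume that, for $t\in[a,b]$, no degenerate solution with real support lies in $W$. Then $\chi_W(J_a)=\chi_W(J_b)$.
\end{prop}

\begin{pf}
By (B) and admissibility, the part of $\cal M$ over $[a,b]$ is compact. By Lemma \ref{cusp}, the orientation given by $(-1)^{\delta(d)+h}dt$ at the immersed curves extends over the other ones. By (\ref{parity}), the signed number of boundary points, which is zero, equals $\chi_W(J_b)-\chi_W(J_a)$.
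\end{pf}

\subsection{Degenerate curves and their coverings}\label{coverings}

Let $t_0\in{]0,1[}$, and let the real curve $Y$ be the support of a degenerate solution for $J_{t_0}$. It is nodal by Proposition \ref{walls}. Choose an invariant open regular neighborhood $U$ of $Y$, and let
$$\pi:\wt U\to U$$
be the connected Galois covering associated with $\pi_1(U)\to\Gamma=H_1(U;\Z/3\Z)$. The group $\Gamma$ is finite of odd order. The kernel of this morphism is a characteristic subgroup, so $c$ lifts to $\wt U$.

\begin{lemma}\label{fewer}
Assume $\delta(d)>0$. If a $\pi^*J_{t_0}$-cycle $\wt Z$ projects to a solution with support $Y$, then $\delta(\wt Z)<\delta(d)$.
\end{lemma}

\begin{pf}
Let $G$ be the dual graph of $Y$, with a vertex for each component and an edge for each node. Then $\Gamma=H_1(G;\Z/3\Z)$, and the dual graph of $\pi^{-1}(Y)$ is the corresponding covering of $G$. A closed path of length one or two in $G$, without backtracking, is non-zero in $\Gamma$, so its lifts are not closed. Hence {\it the components of $\pi^{-1}(Y)$ are embedded spheres, and any two of them meet at most once}.

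The projection $Z$ of $\wt Z$ is degenerate, since $Y$ is not an irreducible curve of class $d$. So $Z$ belongs to the list of Proposition \ref{walls}. If $Z=C_1+C_2$ or $Z=2C$, then $\wt Z=\wt C_1+\wt C_2$, and
$$\delta(\wt Z)=\wt C_1\cdot\wt C_2-1\leq0.$$
This includes the case $\wt C_1=\wt C_2$, where the square is $c_1C-2=-1$.

Let now $Z=C+\mu E$ with $c_1E=0$. Then $\wt Z=\wt C+\wt E$, where $\wt E=\sum a_iE_i$, the $E_i$ are all the lifts of $E$, $a_i\geq0$ and $\sum a_i=\mu$. We have $E_i^2=-2$ and
$$\delta(d)=\delta(C)+\mu\,C\cdot E+\tfrac12\mu^2E^2,\qquad
\delta(\wt Z)=\sum a_i\,\wt C\cdot E_i+\tfrac12\wt E^2.$$
The projection formula gives $\sum_i\wt C\cdot E_i=C\cdot E>0$ and $\sum_jE_i\cdot E_j=E^2$. Since $E_i\cdot E_j\geq0$ for $i\neq j$,
$$\wt E^2\leq\sum_{i,j}\tfrac12(a_i^2+a_j^2)\,E_i\cdot E_j=E^2\sum a_i^2.$$
If $E^2=-2$, or if only one $a_i$ is non-zero, then $\delta(\wt Z)\leq\sum(a_i-a_i^2)\leq0$. Otherwise $E^2=2\delta(E)-2\geq0$ and every $a_i$ is less than $\mu$, so that
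$$\delta(\wt Z)<\mu\,C\cdot E+\tfrac12\mu^2E^2\leq\delta(d).$$
This covers all the cases.
\end{pf}

Let $V$ be a window whose members lie in a compact subset of $U$. The compact sets $K\subset\wt U$ such that $\pi(K)\in V$ form a set $\wt V$, invariant under every lift of $c$. Consider all the triples $\tau=(\sigma,\tilde d,\tilde x)$, where $\sigma$ is an involution of $\wt U$ lifting $c$, the class $\tilde d\in H_2(\wt U;\Z)$ is mapped to $d$, and $\tilde x$ is a $\sigma$-invariant set mapped bijectively onto $x$. Each of them defines a counting problem in $(\wt U,\pi^*\omega,\sigma)$ with window $\wt V$. Denote its signed count by $\chi_\tau$.

\begin{prop}\label{transfer}
If a real structure $J$ is admissible (resp.\ generic) for $V$, then $\pi^*J$ is admissible (resp.\ generic) for every $\tau$. There are signs $\epsilon_\tau=\pm1$, independent of $J$, such that for generic $J$
$$|\Gamma|\;\chi_V(J)=\sum_\tau\epsilon_\tau\,\chi_\tau(\pi^*J).$$
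\end{prop}

\begin{pf}
A solution for $\tau$ projects to a solution in $M$, and $\pi$ maps $\partial\wt V$ into $\partial V$. If the projection is non-degenerate and nodal, with no node on $x$, then the same holds upstairs. This proves the first assertion.

Let $J$ be generic and let $u$ parametrize a real solution $C$ in $V$. It has $|\Gamma|$ lifts $\tilde u$, whose images $\wt C$ are distinct since $u$ is simple. For each of them, exactly one lift $\sigma$ of $c$ satisfies $\sigma\circ\tilde u=\tilde u\circ c_S$. It is an involution, because $\sigma^2$ is a deck transformation with fixed points. So $\wt C$ is a real solution for exactly one triple, namely $(\sigma,[\wt C],\tilde u(u^{-1}(x)))$. Conversely, every real solution for a triple arises in this way. It remains to show that the parity of $m(C)-m(\wt C)$ only depends on $\tau$.

Each point of $\pi^{-1}(\R M)$ is fixed by exactly one lift of $c$, which is an involution. Conjugation by $\sigma$ exchanges in pairs the involutive lifts $\sigma'\neq\sigma$. Indeed, if $\sigma'$ commuted with $\sigma$, then $\sigma\sigma'$ would have order two in $\Gamma$. Choose one involution in each pair, and let $F_\sigma$ be the union of their fixed loci. It is a properly embedded surface of $\wt U$, and
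$$\pi^{-1}(\R M)={\rm Fix}(\sigma)\sqcup F_\sigma\sqcup\sigma(F_\sigma).$$

The mass $m(C)$ is the number of pairs $\{\xi,c_S\xi\}$, with $\xi\neq c_S\xi$, which $u$ maps into $\R M$. The pairs which $\tilde u$ maps into ${\rm Fix}(\sigma)$ are those counted by $m(\wt C)$. In every other pair, exactly one point is mapped into $F_\sigma$. No point of $\R S$ is mapped into $F_\sigma$. Finally, at these pairs $u$ is transverse to $\R M$, since a real vector tangent to one branch would be tangent to the conjugate branch too. Hence
$$m(C)-m(\wt C)=\#\,\tilde u^{-1}(F_\sigma)\equiv\tilde d\cdot F_\sigma\pmod2,$$
and we take $\epsilon_\tau=(-1)^{\tilde d\cdot F_\sigma}$.
\end{pf}

\subsection{Proofs of Theorems \ref{local} and \ref{main}}

\begin{pf}[Proof of Theorem \ref{local}]
We argue by induction on $\delta(d)$, for all $(M,\omega,c,d,x,W)$ at once. We may assume $c_*d=-d$, since there is no real solution otherwise. By Lemma \ref{open}, small perturbations of the path remain admissible.

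Assume first $\delta(d)\leq0$, that is $d^2<k$. By (A), a generic structure has at most one solution in $W$, and this solution has no node. If the structure is real, the solution is thus real and of mass zero. So $\chi_W=n_W$ at $J_0$ and $J_1$. Perturb the path into a regular one, without requiring it to be real. By Proposition \ref{walls}, all its members are generic, so that $n_W(J_0)=n_W(J_1)$ by Lemma \ref{open}.

Assume now $\delta(d)>0$, and perturb the path into an $\R$-regular one. The generic times are dense, and $\chi_W(J_t)$ is constant near $0$ and near $1$. It suffices to find, around each $t_0\in{]0,1[}$, an interval in which $\chi_W(J_a)=\chi_W(J_b)$ for all generic times $a<b$.

Let $\cal D$ be the set of the real curves in $W$ which support a degenerate solution for $J_{t_0}$. By (B), it is a compact subset of the interior of $W$. For each $Y\in\cal D$, take the covering $\pi:\wt U\to U$ of \S\ref{coverings}. Choose an open Hausdorff ball $B_Y\subset W$ centered at $Y$, whose members lie in a compact subset of $U$, with the following two properties.
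\begin{itemize}
\item[(i)] For $t$ close to $t_0$, every $\pi^*J_t$-cycle $\wt Z$ which projects to a solution in $B_Y$ satisfies $\delta(\wt Z)<\delta(d)$.
\item[(ii)] The structure $J_{t_0}$ is admissible for $B_Y$.
\end{itemize}
Property (i) holds for all small radii. Otherwise (B), applied in $\wt U$ to cycles of area $\omega(d)$, would give a limit contradicting Lemma \ref{fewer}. Property (ii) excludes only countably many radii, by Proposition \ref{walls}.

Cover $\cal D$ by finitely many of these balls $B_1,\dots,B_q$, and split $W$ into the disjoint windows
$$V_0=W\setminus(B_1\cup\dots\cup B_q),\qquad V_i=B_i\setminus(B_1\cup\dots\cup B_{i-1})\quad(1\leq i\leq q).$$
Their frontiers lie in $\partial W\cup\bigcup\partial B_i$, so $J_{t_0}$ is admissible for each of them. By (B), there is an interval around $t_0$ on which this remains true, on which (i) holds for every $B_i$, and on which $V_0$ contains no degenerate solution with real support. Let $a<b$ be generic times in this interval.

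Proposition \ref{nondeg}, applied to $V_0$, gives $\chi_{V_0}(J_a)=\chi_{V_0}(J_b)$. For $i\geq1$, apply Proposition \ref{transfer} to $V_i$. By (i), only triples $\tau$ with $\delta(\tilde d)<\delta(d)$ contribute. For each of them, $(\pi^*J_t)_{t\in[a,b]}$ is a path of real admissible structures with generic ends, which is all that the induction hypothesis requires. Thus $\chi_\tau(\pi^*J_a)=\chi_\tau(\pi^*J_b)$, and so $\chi_{V_i}(J_a)=\chi_{V_i}(J_b)$. We conclude from $\chi_W=\sum_{i=0}^q\chi_{V_i}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Take $M=X$, and let $W$ consist of all the non-empty compact subsets of $X$. Then $\partial W$ is empty, every structure is admissible, and $\chi_W(J)=\chi^d_r(x,J)$.

An invariant metric determines a real compatible structure $J_*$. The map $J\mapsto(J+J_*)^{-1}(J-J_*)$ identifies the tame structures with the fields of $J_*$-antilinear endomorphisms of norm less than one \cite[p.~42]{AL}. It sends the real structures onto the convex set of invariant fields. So the smooth real structures are $C^2$-dense in $\R{\cal J}_\omega$, and any two of them are joined by a smooth path. Generic ones are dense by Proposition \ref{walls}. By Lemma \ref{open}, a generic structure can be replaced by a smooth generic one with the same count. Theorem \ref{local} now shows that the count does not depend on $J$.

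Let $J$ be smooth and generic for $x$. If $x'$ is close to $x$, there is an equivariant diffeomorphism $\phi$, $C^1$-close to the identity, such that $\phi(x)=x'$. The structure $\phi_*J$ is tame, real and generic for $x'$, and it gives the same count. So the count is locally constant in $x$. Finally, the configurations with given $r$ form a connected space, because the components of $\R X$ are surfaces and $X\setminus\R X$ is connected.
\end{pf}

\begin{rem}\label{distribution}
Tameness is an open condition on $\omega$, and the count for a given $J$ does not involve $\omega$. Hence $\chi^d_r$ is unchanged when $\omega$ varies among the symplectic forms reversed by $c_X$. Starting from this invariance, Brugall\'e proved that on a real rational algebraic surface $\chi^d_r$ only depends on $d$ and $\sum r_i$ \cite[Theorem 1.3]{Bru}. According to Kharlamov and Shevchishin, every real rational symplectic $4$-manifold is deformation equivalent to such a surface (\cite[Theorems 1.1 and 1.2]{KS}, where the proofs are outlined). Together, these two results allow one to replace $r$ by $\sum r_i$ in Theorem \ref{main} when $X$ is rational and $\R X$ is disconnected. Neither of them is used above.
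\end{rem}

\end{document}
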